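# A short proof of adaptive sup-norm contraction for spike-and-slab log-density priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naulet (2022) proved that a spike-and-slab prior on the wavelet coefficients of a log-density yields adaptive posterior contraction in sup-norm. His rate is minimax when the smoothness $s$ exceeds $1/2$, and is within a factor $\log n$ of minimax otherwise. We give a short, self-contained proof under the same assumptions. It rests on comparing a posterior draw with the parameter obtained by resetting one of its coefficients. It needs no tests, no entropy bounds and no preliminary contraction theorem. A single argument covers every smoothness, and it removes the extra factor $\log n$.

## 1. Introduction

Let $\mathbf X_n=(X_1,\dots,X_n)$ be an i.i.d. sample from an unknown density $p=e^L$ on $[0,1]$. Given a prior on $L$, we ask how fast the posterior approaches $L$ in sup-norm. For $s$-smooth densities the benchmark is the minimax rate (Khas'minskii, 1979)
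$$
\varepsilon_n:=\Big(\frac{\log n}{n}\Big)^{\frac{s}{2s+1}},
$$
and one would like to attain it with a prior that does not depend on $s$.

The general theory of Ghosal, Ghosh and van der Vaart (2000) is designed for distances such as Hellinger's. Giné and Nickl (2011) extended its testing approach to the sup-norm, with suboptimal rates in density estimation. For known smoothness, the optimal rate was obtained by Castillo (2014) for log-density priors with $s$ large enough, and by Castillo (2017) for Pólya trees.

Adaptive results began with Hoffmann, Rousseau and Schmidt-Hieber (2015), who analysed spike-and-slab priors in white noise, where the posterior is a product measure. Yoo, Rivoirard and Rousseau (2017) treated regression by bounding the likelihood with one of nearly product form, which requires $s>1/2$ in dimension one. Castillo and Mismer (2021) treated spike-and-slab Pólya trees for $s\le1$ by conjugacy.

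Log-density priors are not conjugate, and their normalizing constant couples all the coefficients. Naulet (2022, Theorem 2.2) nevertheless proved that the spike-and-slab log-density posterior contracts at rate $\varepsilon_n$ if $s>1/2$, and at rate $\varepsilon_n\log n$ if $s\le 1/2$. His proof, the only one we know, starts from a Hellinger contraction theorem. It then partitions the parameter space into pieces indexed by all sets of coefficients, builds tests on each piece, and estimates the interaction between an arbitrary set of coefficients and its complement.

We show that the interaction of a *single* coefficient with the others suffices. Let $N$ be the deepest level at which a posterior draw has a nonzero coefficient. A deterministic argument bounds the sup-norm error of the draw in terms of $N$. This bound makes the coefficients at level $N$ almost decoupled from the rest. They can then be treated as in white noise, and this shows that $N$ exceeds the optimal truncation level by at most a constant. The resulting rate is $\varepsilon_n$ for all $s$, which to our knowledge is new for this prior when $s\le1/2$.

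Several ingredients have precedents. The interaction term of Lemma 3.2 is the one-coefficient case of Naulet's covariance term, and we too control it through wavelet localization and the Hölder continuity of $p$. Comparing models with and without a given coefficient is the method of Hoffmann et al. (2015). Castillo and Ročková (2021) bound the depth of Bayesian CART posteriors by removing a deepest node. Absorbing off-diagonal terms into the left side of a sup-norm inequality is familiar from the Lasso (Lounici, 2008). Our treatment of sets with tiny prior mass is the classical one (Barron, Schervish and Wasserman, 1999; Ghosal et al., 2000). We use no result of these papers. The only outside facts needed are Bernstein's inequality and the wavelet properties listed below.

## 2. Wavelet priors on the log-density

### 2.1. Wavelet series and log-densities

Let $\{\varphi_v: v=(j,k)\in\mathcal V\}$ be the $S$-regular, boundary-corrected orthonormal wavelet basis of $\mathbb L_2[0,1]$ of Cohen, Daubechies and Vial (1993), with levels numbered from $j=0$. Write $|v|:=j$ and $\mathcal V_j:=\{v:|v|\le j\}$. The $\varphi_v$ are continuous and have the following standard properties (see Giné and Nickl, 2016, Section 4.3).

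- **(W1)** Level $j$ contains at most $C2^j$ functions, each supported in an interval of length at most $C2^{-j}$, and $\sup_x\sum_k|\varphi_{j,k}(x)|\le C2^{j/2}$.
- **(W2)** There is $j_0$ such that $\int\varphi_v=0$ for $|v|>j_0$. Thus the constants lie in the span of $\{\varphi_v:v\in\mathcal V_{j_0}\}$.
- **(W3)** If $0<\alpha<1$ and $|a_v|\le B2^{-|v|(\alpha+1/2)}$ for all $v$, then $u=\sum_v a_v\varphi_v$ satisfies $|u(x)-u(y)|\le C_\alpha B|x-y|^\alpha$.

It follows from (W1) that
$$
\|\varphi_v\|_1\le C2^{-|v|/2},\qquad \Big\|\sum_v a_v\varphi_v\Big\|_\infty\le C\sum_{j\ge0}2^{j/2}\max_k|a_{j,k}|. \tag{2.1}
$$
A sequence $\theta$ with $\sum_j2^{j/2}\max_k|\theta_{j,k}|<\infty$ defines the log-density
$$
L_\theta:=\sum_v\theta_v\varphi_v-\log\int_0^1\exp\Big(\sum_v\theta_v\varphi_v\Big).
$$
Directly from this definition,
$$
\|L_\theta-L_{\theta'}\|_\infty\le2\Big\|\sum_v(\theta_v-\theta'_v)\varphi_v\Big\|_\infty. \tag{2.2}
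$$

### 2.2. The spike-and-slab prior

The prior and the assumptions on it are those of Naulet (2022). Fix $0<s_0<1/2$ and let $\bar J:=\lfloor\log_2n\rfloor$. Under $\Pi$ the coefficients are independent, with $\theta_v=0$ if $|v|>\bar J$ and
$$
\theta_v\sim(1-\omega_j)\delta_0+\omega_jQ_j\qquad\text{if }|v|=j\le\bar J.
$$
Here $Q_j$ is the law of $2^{-j(s_0+1/2)}Z$, where $Z$ has a density $f$. For some $a_1,b_1,b_2,\mu,x_0>0$ we assume:

- **(P1)** $a_1e^{-b_1j}\le\omega_j\le\min\{1/2,\,2^{-j(1+\mu)}\}$ for all $j$;
- **(P2)** $\Pr(|Z|>\log x)\le e^{-b_2x}$ for all $x>1\vee x_0$;
- **(P3)** $f$ is bounded away from zero on every compact interval.

The posterior is $\Pi(\mathrm d\theta\mid\mathbf X_n)\propto e^{\ell(\theta)}\Pi(\mathrm d\theta)$, where $\ell(\theta):=\sum_{i=1}^nL_\theta(X_i)$. By (P2), $Z$ has all exponential moments, so $\int e^\ell\,\mathrm d\Pi<\infty$ for every sample.

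### 2.3. Adaptive contraction in sup-norm

Write $\theta^L_v:=\langle L,\varphi_v\rangle$. The Hölder–Zygmund ball of log-densities is
$$
\Sigma(R,s):=\Big\{L\in C[0,1]:\ |\theta^L_v|\le R2^{-|v|(s+1/2)}\text{ for all }v,\ \ \textstyle\int e^L=1\Big\}.
$$

**Theorem 2.1.** *Assume (P1)–(P3). For every $s_0\le s\le S$ and $R>0$ there are $M,\beta>0$ such that, for all large $n$,*
$$
\sup_{L\in\Sigma(R,s)}\mathbb E_L\,\Pi\big(\theta:\|L_\theta-L\|_\infty>M\varepsilon_n\mid\mathbf X_n\big)\le n^{-\beta}.
$$

This contains Theorem 2.2 of Naulet (2022), and improves its rate by a factor $\log n$ when $s\le1/2$.

Section 3 states three lemmas and a deterministic bound, Theorem 3.4. After the discussion in Section 4, we prove Theorem 2.1 in Section 5, Theorem 3.4 in Section 6, and the lemmas in Section 7.

## 3. Main ideas behind the proof of Theorem 2.1

### 3.1. Notation

Fix $L\in\Sigma(R,s)$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on the basis, the prior, $R$ and $s$. Throughout, $n$ exceeds a threshold depending on the same quantities. All bounds are therefore uniform in $L$.

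Let $p=e^L$, and write $Pg:=\int gp$ and $\mathbb P_ng:=n^{-1}\sum_ig(X_i)$. By (2.1) and (W3),
$$
c\le p\le C,\qquad|p(x)-p(y)|\le C|x-y|^{s_0}. \tag{3.1}
$$
Set $h_\theta:=L_\theta-L$, so that $Pe^{h_\theta}=1$. Since $L=L_{\theta^L}$, the function $h_\theta$ equals $\sum_v(\theta_v-\theta_v^L)\varphi_v$ up to an additive constant. By (W2) and (2.1), for $|v|>j_0$,
$$
\langle h_\theta,\varphi_v\rangle=\theta_v-\theta^L_v,\qquad 2^{|v|/2}|\theta_v-\theta_v^L|\lesssim\|h_\theta\|_\infty. \tag{3.2}
$$

Let $\delta_n:=\sqrt{\log n/n}$, and let $J$ be the least integer with $2^{-J(s+1/2)}\le\delta_n$. Then $j_0<J<\bar J$ and $J\asymp\log n$. Let $\theta^*_v:=\theta^L_v\mathbf 1_{|v|\le J}$ be the truncated truth. From the choice of $J$, (2.1) and (2.2),
$$
2^{-Js}\asymp2^{J/2}\delta_n\asymp\varepsilon_n,\qquad\#\mathcal V_J\log n\lesssim n\varepsilon_n^2,\qquad\|h_{\theta^*}\|_\infty\lesssim\varepsilon_n. \tag{3.3}
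$$

The noise in coefficient $v$ is $\xi_v:=(\mathbb P_n-P)\varphi_v$. Its size at level $j$, and the corresponding sup-norm error, are measured by the increasing sequences
$$
\sigma_j:=\delta_n+2^{j/2}\delta_n^2,\qquad r_j:=2^{j/2}\sigma_j.
$$
For $J\le j\le\bar J$ we have
$$
\sigma_j\le\frac{2\log n}{\sqrt n},\qquad\sigma_j\le2\cdot2^{(j-J)/2}\delta_n,\qquad\varepsilon_n\lesssim r_j\lesssim2^{j-J}\varepsilon_n. \tag{3.4}
$$

### 3.2. Resetting coefficients

The first lemma is the only place where we use Bayes' formula.

**Lemma 3.1.** *There is a constant $A$ with the following property. Let $B_0,B_1\subseteq\mathcal V_{\bar J}$ be disjoint, with $\sum_{v\in B_0}\omega_{|v|}\le1/2$. Let $T\theta$ be obtained from $\theta$ by resetting $\theta_v$ to $0$ for $v\in B_0$, and to $\theta^L_v$ for $v\in B_1$. Fix the sample. Let $E$ be a measurable set, and let $W\ge0$ be a measurable function of $(\theta_v)_{v\in B_0\cup B_1}$ such that $e^{\ell(\theta)-\ell(T\theta)}\le W(\theta)$ on $E$. Then*
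$$
\Pi(E\mid\mathbf X_n)\le2n^{A\,\#B_1}\int W\,\mathrm d\Pi.
$$

The second lemma compares the effect of changing one coefficient with
$$
\Lambda_v(t):=n\big(t\,\mathbb P_n\varphi_v-\log Pe^{t\varphi_v}\big).
$$
This is the log-likelihood ratio that would arise if all the other coefficients were correct. In particular $\mathbb E_Le^{\Lambda_v(t)}=1$ for every $t$.

**Lemma 3.2.** *Let $\theta$ and $\theta'$ differ only at an index $v$ of level $j>j_0$, and put $t:=\theta_v-\theta'_v$. If $H:=\|h_\theta\|_\infty+2^{j/2}|t|\le1$, then*
$$
\ell(\theta)-\ell(\theta')\le\Lambda_v(t)+Cn|t|\Big\{|\theta'_v-\theta^L_v|+2^{-j/2}H\big(2^{-js_0}+H\big)\Big\} \tag{3.5}
$$
*and*
$$
\Lambda_v(t)\le n(t\xi_v-ct^2). \tag{3.6}
$$

### 3.3. Outline of the proof and intermediate results

Let $T_v\theta$ denote $\theta$ with $\theta_v$ reset to $\theta^L_v$. Let $G$ be the data-dependent set of those $\theta$ that vanish above level $\bar J$ and satisfy:

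- **(G1)** $|\theta_v|\le2^{-|v|(s_0+1/2)}\log n$ for all $v$;
- **(G2)** $\ell(\theta)\ge\ell(\theta^*)-(A\,\#\mathcal V_J+1)\log n$;
- **(G3)** $\ell(\theta)\ge\ell(T_v\theta)-(A+2)\log n$ for all $v\in\mathcal V_{\bar J}$.

For a constant $C_0$, let $\Omega$ be the event that $|\xi_v|\le C_0\sigma_{|v|}$ for all $v\in\mathcal V_{\bar J}$.

**Lemma 3.3.** *If $C_0$ is large enough, then $\mathbb P_L(\Omega^c)+\mathbb E_L\Pi(G^c\mid\mathbf X_n)\lesssim1/n$.*

We fix such a $C_0$. Define the *depth* $N(\theta)$ to be the least integer $N\ge J$ such that $\theta_v=0$ for all $|v|>N$. The error of any element of $G$ is controlled by its depth.

**Theorem 3.4.** *On the event $\Omega$, every $\theta\in G$ satisfies*
$$
\|h_\theta\|_\infty\le(\log n)^{-2}\qquad\text{and}\qquad\|h_\theta\|_\infty\lesssim r_{N(\theta)}.
$$

Since $r_J\asymp\varepsilon_n$, it remains to show that $N(\theta)-J$ is bounded with high posterior probability. We do this by resetting a deepest nonzero coefficient to zero. At that level, and because it is the deepest, Theorem 3.4 gives $2^{-j/2}H\lesssim\sigma_j$. This makes the interaction term in (3.5) harmless.

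## 4. Discussion

**The case $s\le1/2$.** In this range, the thresholds of Naulet (2022) allow each level up to the optimal one to contribute $\varepsilon_n$ to the error, and there are about $\log n$ such levels. In (6.2) below, level $j$ contributes a noise term $r_j$, which is geometric in $j$, and a small multiple of the error itself. The multiples have a small sum over the levels beyond a fixed one, so they can be moved to the left side. This needs only $s_0>0$.

**The role of the assumptions.** Condition (P2) makes the posterior well defined and gives (G1), which we use only for the crude bound $\|h_\theta\|_\infty\le(\log n)^{-2}$. Any $\mu>0$ is allowed in (P1), because the unwanted coefficients are handled through the exact identity $\mathbb E_Le^{\Lambda_v(t)}=1$. No upper bound on $f$ is needed.

**Other losses.** When $\|h_\theta\|_\infty\le1$, both $\|e^{L_\theta}-p\|_\infty$ and the Hellinger distance between $e^{L_\theta}$ and $p$ are $\lesssim\|h_\theta\|_\infty$. So Theorem 2.1 gives the rate $\varepsilon_n$ for these losses too. In particular, the Hellinger contraction theorem from which the earlier proof starts is here a corollary.

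## 5. Proof of Theorem 2.1

For an index $v$ of level $j$ with $J<j\le\bar J$, let
$$
E_v:=\{\theta\in G:\ N(\theta)=j,\ \theta_v\ne0\}.
$$
Suppose that $\Omega$ holds and $\theta\in E_v$. Let $\theta'$ be $\theta$ with $\theta_v$ reset to $0$, so that $t=\theta_v$ in Lemma 3.2. By (3.2), Theorem 3.4 and the bound $2^{-js}\lesssim\varepsilon_n\lesssim r_j$,
$$
H=\|h_\theta\|_\infty+2^{j/2}|\theta_v|\lesssim\|h_\theta\|_\infty+2^{-js}\lesssim\min\{r_j,\ (\log n)^{-2}\}.
$$
Hence $H\le1$ and $|t|\le2^{-j/2}H\lesssim\sigma_j$. Also $2^{-js_0}\le2^{-Js_0}\le(\log n)^{-2}$. Now (3.5) gives
$$
\begin{aligned}
\ell(\theta)-\ell(\theta')-\Lambda_v(\theta_v)&\le Cn\sigma_j\big\{2^{-j(s+1/2)}+\sigma_j(\log n)^{-2}\big\}\\
&\le C_1\big(2^{-(j-J)s}\log n+1\big).
\end{aligned}
$$
The second line uses the two bounds on $\sigma_j$ in (3.4), together with $2^{-j(s+1/2)}\le2^{-(j-J)(s+1/2)}\delta_n$.

Since $J\asymp\log n$, we can fix an integer $d\geq 1$, independent of $n$ and $L$, such that $C_12^{-ds}\log n\le\frac{\mu}{2}J\log2$. For $j>J+d$ we then have, on $\Omega$ and for all $\theta\in E_v$,
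$$
e^{\ell(\theta)-\ell(\theta')}\le e^{C_1}2^{\mu J/2}\,e^{\Lambda_v(\theta_v)}\mathbf 1_{\theta_v\ne0}.
$$
The right side depends on $\theta$ only through $\theta_v$. Lemma 3.1 with $B_0=\{v\}$ and $B_1=\varnothing$, followed by Fubini's theorem, yields
$$
\mathbb E_L\big[\mathbf 1_\Omega\,\Pi(E_v\mid\mathbf X_n)\big]\lesssim2^{\mu J/2}\,\omega_j\int\mathbb E_Le^{\Lambda_v(t)}\,Q_j(\mathrm dt)=2^{\mu J/2}\omega_j.
$$
Every $\theta\in G$ with $N(\theta)>J+d$ belongs to some $E_v$ with $|v|>J+d$. By (W1) and (P1),
$$
\mathbb E_L\big[\mathbf 1_\Omega\,\Pi(G\cap\{N>J+d\}\mid\mathbf X_n)\big]\lesssim2^{\mu J/2}\sum_{j>J}2^j\,2^{-j(1+\mu)}\lesssim2^{-\mu J/2}.
$$
On the other hand, if $\Omega$ holds, $\theta\in G$ and $N(\theta)\le J+d$, then Theorem 3.4 and (3.4) give $\|h_\theta\|_\infty\le M\varepsilon_n$ for a constant $M$. With Lemma 3.3 we conclude that
$$
\mathbb E_L\Pi\big(\|h_\theta\|_\infty>M\varepsilon_n\mid\mathbf X_n\big)\lesssim n^{-1}+2^{-\mu J/2}.
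$$
The theorem follows because $J\asymp\log n$. ∎

## 6. Proof of Theorem 3.4

Assume $\Omega$, fix $\theta\in G$, and write $h=h_\theta$, $h^*=h_{\theta^*}$ and $N=N(\theta)$.

### 6.1. Uniform consistency

Since $Pe^h=1$, (3.1) gives
$$
-Ph=P(e^h-1-h)\gtrsim\int\min(h^2,1).
$$
Similarly $-Ph^*=P(e^{h^*}-1-h^*)\lesssim\varepsilon_n^2$, by (3.3). Condition (G2) and (3.3) give $\mathbb P_n(h-h^*)\ge-C\varepsilon_n^2$. Combining these three inequalities,
$$
\int\min(h^2,1)\lesssim\varepsilon_n^2+\big|(\mathbb P_n-P)(h-h^*)\big|. \tag{6.1}
$$
The operator $\mathbb P_n-P$ annihilates constants. By (G1), (3.4) and $s_0<1/2$, the last term is therefore
$$
\Big|\sum_{v\in\mathcal V_{\bar J}}(\theta_v-\theta^*_v)\xi_v\Big|\lesssim\sum_{j\le\bar J}2^j\,2^{-j(s_0+1/2)}\,\frac{(\log n)^2}{\sqrt n}\lesssim n^{-s_0}(\log n)^2.
$$
So $\int\min(h^2,1)\le n^{-c}$.

By (G1) and (W3), $|h(x)-h(y)|\lesssim|x-y|^{s_0}\log n$. If $|h|$ exceeded $(\log n)^{-2}$ at some point, it would exceed half that value on an interval of length $c(\log n)^{-3/s_0}$. This would force $\int\min(h^2,1)\gtrsim(\log n)^{-4-3/s_0}$, a contradiction for large $n$. Hence $\|h\|_\infty\le(\log n)^{-2}$, which is the first claim.

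### 6.2. The error in $\mathbb L_2$

The left side of (6.1) is now $\|h\|_2^2$. By (W2), $h-h^*$ lies in the span of $\{\varphi_v:v\in\mathcal V_N\}$. The Cauchy–Schwarz inequality gives
$$
\big|(\mathbb P_n-P)(h-h^*)\big|\le\|h-h^*\|_2\Big(\sum_{v\in\mathcal V_N}\xi_v^2\Big)^{1/2}\lesssim(\|h\|_2+\varepsilon_n)\,r_N.
$$
Inserting this into (6.1) and using $\varepsilon_n\lesssim r_N$, we get $\|h\|_2\lesssim r_N$.

### 6.3. The error in sup-norm

Let $v$ have level $j$ with $j_0<j\le N$, and take $\theta'=T_v\theta$ in Lemma 3.2. By (3.2), $t=\langle h,\varphi_v\rangle$ and $H\lesssim\|h\|_\infty$, so $H\le1$. Since $\theta_v'=\theta_v^L$, (G3), (3.5) and (3.6) give
$$
ct^2\le(A+2)\delta_n^2+C|t|\Big\{\sigma_j+2^{-j/2}\|h\|_\infty\big(2^{-js_0}+\|h\|_\infty\big)\Big\}.
$$
Solving this quadratic inequality and using $\delta_n\le\sigma_j$,
$$
2^{j/2}|\langle h,\varphi_v\rangle|\lesssim r_j+\|h\|_\infty\big(2^{-js_0}+\|h\|_\infty\big). \tag{6.2}
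$$

Let $m$ be an integer with $j_0\le m<J$. We apply (2.1) to the wavelet series of $h$, and bound its coefficients in three ranges:

- for $j\le m$, by $\|h\|_2\lesssim r_N$;
- for $m<j\le N$, by (6.2);
- for $j>N$, by $|\theta_v^L|\le R2^{-j(s+1/2)}$.

Since $\sum_{j\le N}r_j\lesssim r_N$ and $2^{-Ns}\lesssim\varepsilon_n\lesssim r_N$, we obtain
$$
\|h\|_\infty\le C_2\,2^{m/2}r_N+C_2\big(2^{-ms_0}+N\|h\|_\infty\big)\|h\|_\infty,
$$
where $C_2$ does not depend on $m$. Fix $m\ge j_0$ with $C_22^{-ms_0}\le1/4$. For large $n$ we have $m<J$ and $C_2N\|h\|_\infty\le C_2\bar J(\log n)^{-2}\le1/4$. Therefore $\|h\|_\infty\le2C_22^{m/2}r_N$, which is the second claim. ∎

## 7. Proofs of the lemmas

**Proof of Lemma 3.1.** Let $D$ be the set on which $\theta_v=0$ for all $v\in B_0$ and $|\theta_v-\theta_v^L|\le n^{-2}$ for all $v\in B_1$. Since $\|\varphi_v\|_\infty\lesssim\sqrt n$ on $\mathcal V_{\bar J}$, (2.2) shows that $|\ell(\theta)-\ell(T\theta)|\le\#B_1$ on $D$.

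If $|v|=j\le\bar J$ and $|t-\theta_v^L|\le n^{-2}$, then $2^{j(s_0+1/2)}|t|\le R+1$, because $s\ge s_0$. The density of $Q_j$ at such $t$ is thus at least $\inf_{[-R-1,R+1]}f>0$. With $A:=3+b_1/\log2$, (P1) gives
$$
\Pi\big(|\theta_v-\theta_v^L|\le n^{-2}\big)\ge c\,n^{-2}e^{-b_1\bar J}\ge e\,n^{-A}.
$$
Also $\prod_{v\in B_0}(1-\omega_{|v|})\ge1/2$. Hence $\Pi(D)\ge\frac12(e\,n^{-A})^{\#B_1}$.

Under $\Pi$, both $\mathbf 1_D$ and $W$ are independent of $T\theta$. Writing $I:=\int e^{\ell(T\theta)}\Pi(\mathrm d\theta)$, we find
$$
\int e^\ell\,\mathrm d\Pi\ge e^{-\#B_1}\,\Pi(D)\,I\ge\tfrac12n^{-A\,\#B_1}I,\qquad\int_Ee^\ell\,\mathrm d\Pi\le I\int W\,\mathrm d\Pi.
$$
The first inequality shows that $I$ is finite, and $I$ is clearly positive. Dividing gives the result. ∎

**Proof of Lemma 3.2.** Put $u:=t\varphi_v$ and $h':=h_{\theta'}$. By (W1), (2.1) and (2.2), we have $\|u\|_\infty+\|h'\|_\infty\lesssim H\le1$ and $\|u\|_1\lesssim2^{-j/2}|t|$. Since $L_\theta=L_{\theta'}+u-\log Pe^{h'+u}$,
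$$
\frac{\ell(\theta)-\ell(\theta')-\Lambda_v(t)}{n}=\log\frac{Pe^u}{Pe^{h'+u}}\le C\big|Pe^{h'+u}-Pe^u\big|=C\big|P[(e^{h'}-1)(e^u-1)]\big|.
$$
Here we used $\log x\le x-1$, then $Pe^{h'+u}\ge c$, and finally $Pe^{h'}=1$.

For bounded $a,b$ we have $|(e^a-1)(e^b-1)-ab|\lesssim|ab|(|a|+|b|)$. The right side above is therefore at most a constant times
$$
|t|\,|P(h'\varphi_v)|+H^2\,2^{-j/2}|t|.
$$
Choose a point $x_v$ in the support of $\varphi_v$. By (3.2),
$$
P(h'\varphi_v)=p(x_v)(\theta'_v-\theta^L_v)+\int\big(p-p(x_v)\big)h'\varphi_v.
$$
By (3.1), (W1) and (2.1), the last integral is $\lesssim2^{-js_0}H2^{-j/2}$ in absolute value. This proves (3.5).

For (3.6), let $w:=u-Pu$, so that $\Lambda_v(t)=n(t\xi_v-\log Pe^w)$. As $Pw=0$ and $\|w\|_\infty\lesssim1$,
$$
\log Pe^w\ge\log(1+cPw^2)\gtrsim\|w\|_2^2\ge\langle w,\varphi_v\rangle^2=t^2,
$$
where the last equality uses (W2). ∎

**Proof of Lemma 3.3.** Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Theorem 2.10) implies that if $\|g-Pg\|_\infty\le b$ and $\operatorname{Var}_Pg\le\tau^2$, then for all $x>0$,
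$$
\mathbb P_L\Big(|(\mathbb P_n-P)g|>\tau\sqrt{2x/n}+bx/n\Big)\le2e^{-x}.
$$
Take $g=\varphi_v$, for which $\tau\lesssim1$ and $b\lesssim2^{|v|/2}$, and take $x=2\log n$. A union bound over the $O(n)$ indices in $\mathcal V_{\bar J}$ gives $\mathbb P_L(\Omega^c)\lesssim1/n$ for large $C_0$.

For (G3), apply Lemma 3.1 with $B_0=\varnothing$, $B_1=\{v\}$ and $W=n^{-A-2}$. The inequality at index $v$ fails with posterior probability at most $2n^{-2}$, and the sum over $v$ is $O(1/n)$.

For (G2), take $B_1=\mathcal V_J$ and $B_0=\mathcal V_{\bar J}\setminus\mathcal V_J$. This is allowed because $\sum_{v\in B_0}\omega_{|v|}\lesssim2^{-\mu J}\to0$, and it gives $T\theta=\theta^*$. With $W=n^{-A\,\#\mathcal V_J-1}$, we see that (G2) fails with posterior probability at most $2/n$.

Finally, let $E$ be the set where (G1) fails. By (P2) with $x=n$, we have $\Pi(E)\lesssim ne^{-b_2n}$. Use the same $B_0$ and $B_1$, now with $W=\mathbf 1_Ee^{\ell(\theta)-\ell(\theta^*)}$. By (3.3), $\ell(\theta^*)\ge\ell(\theta^L)-Cn\varepsilon_n$. Moreover $\mathbb E_Le^{\ell(\theta)-\ell(\theta^L)}=1$ for each $\theta$. Fubini's theorem and (3.3) then give
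$$
\mathbb E_L\Pi(E\mid\mathbf X_n)\le2n^{A\,\#\mathcal V_J}e^{Cn\varepsilon_n}\Pi(E)\le e^{-b_2n+o(n)}.
$$
This completes the proof. ∎
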